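\documentclass[11pt,twoside]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\Ss}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Simply connected essential conformal structures]{Simply connected counterexamples to the pseudo-Riemannian Lichnerowicz conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $3\leq p\leq q$, we construct on $\Ss^3\times\Ss^{p+q-3}$ an infinite-dimensional family of analytic conformal structures of type $(p,q)$ which are essential and whose Weyl tensor vanishes nowhere. The same construction gives infinite-dimensional families of compact examples for all $2\leq p\leq q$, and examples with any finitely presented fundamental group for $5\leq p\leq q$. In Lorentzian signature, we give counterexamples of class $C^{1,1}$ in every dimension $n\geq3$.
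\end{abstract}

\maketitle

\section{Introduction}

A pseudo-Riemannian conformal structure is \emph{essential} if no metric in the class is invariant under the whole conformal group. This paper concerns the following question of D'Ambra and Gromov, known as the \emph{pseudo-Riemannian Lichnerowicz conjecture}.

\begin{question}[\cite{DG}, p.~96]\label{q.lich}
Must an essential conformal structure on a compact manifold of dimension $n\geq3$ be conformally flat?
\end{question}

For Riemannian structures the answer is yes: Ferrand \cite{Fe} and Obata \cite{Ob} proved that the round sphere is the only compact essential one. In higher signature, Frances showed that the answer is no. His examples are even \emph{strongly essential}, meaning that the conformal group preserves no finite Borel measure which is positive on nonempty open sets.

\begin{theorem}[\cite{Fr}]\label{thm.frances}
For $2\leq p\leq q$, the manifold $\Ss^1\times\Ss^{p+q-1}$ carries a $2$-parameter family of distinct analytic conformal structures of type $(p,q)$ which are strongly essential and not conformally flat.
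\end{theorem}

Cort\'es and Leistner \cite{CL} later found further examples, some of them locally conformally pseudo-K\"ahler, and Case, Curry and Matveev \cite{CCM} obtained a CR analogue. The manifolds of \cite{Fr} and \cite{CL} are quotients of a punctured symmetric space by a cyclic group of homotheties. They depend on finitely many parameters, and their fundamental group is $\ZZ$.

The Lorentzian case is open. It has been settled under various additional assumptions, see \cite{FM3}, \cite{Me} and the local theorem of \cite{DFMPZ}. In any signature, a transitive essential action of a semisimple group also forces conformal flatness \cite{BDZ}. The positive result most relevant here is the following one.

\begin{theorem}[\cite{MP}]\label{thm.mp}
Question \ref{q.lich} has a positive answer for analytic Lorentzian manifolds with finite fundamental group.
\end{theorem}

One may thus ask whether simple connectedness restores the conjecture in higher signature, and whether the counterexamples are few enough to be described by finitely many parameters. Our main theorem answers both questions in the negative. We denote by $\Nil$ the $3$-dimensional Heisenberg nilmanifold, that is, the circle bundle of Euler number one over the $2$-torus.

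\begin{theorem}\label{thm.main}
Let $2\leq p\leq q$ and $n=p+q$. There exist the following infinite-dimensional families of analytic, strongly essential conformal structures of type $(p,q)$, whose Weyl tensor vanishes nowhere.
\begin{enumerate}
\item If $p\geq3$, a family $[g_h]$ on the simply connected manifold $\Ss^3\times\Ss^{n-3}$, indexed by the analytic Riemannian metrics $h$ of area $1$ on $\Ss^2$. If $[g_h]$ and $[g_{\tilde h}]$ are conformally diffeomorphic, then $h$ and $\tilde h$ are isometric.
\item For every $p\geq2$, a family $[g_\phi]$ on $\Nil\times\Ss^{n-3}$, indexed by the positive analytic functions $\phi$ of mean $1$ on $\RR/\ZZ$. If $[g_\phi]$ and $[g_{\tilde\phi}]$ are conformally diffeomorphic, then $\phi$ and $\tilde\phi$ differ by an isometry of $\RR/\ZZ$.
\end{enumerate}
\end{theorem}

For $p\geq4$, the structures in (1) are not deformations of conformally flat ones. Indeed, the developing map identifies any compact, simply connected, conformally flat manifold of type $(p,q)$ with $\Ss^p\times\Ss^q$, so that $\Ss^3\times\Ss^{n-3}$ has no flat structure of this type.

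Simply connected counterexamples of type $(2l,2l)$, $l\geq2$, were announced in a 2011 preprint of Derdzinski \cite{De}, but the gluing argument given there does not go through.\footnote{It rests on \cite[Proposition 6.2]{De}, which provides $\delta>0$ such that $\frac{d}{dt}|J|^2$ takes opposite values at $0$ and $\delta$, for every normal Jacobi field $J$ along a unit speed geodesic of a complex or quaternionic projective space. In the directions of curvature $1$ and $4$ there are Jacobi fields with $|J|^2=1+\sin2t$ and $|J|^2=1+\sin4t$. One would thus need $\cos2\delta=\cos4\delta=-1$.} As far as we know, Theorem \ref{thm.main} gives the first simply connected counterexamples. For slightly larger $p$, there is no restriction at all on the fundamental group.

\begin{theorem}\label{thm.groups}
Let $5\leq p\leq q$. Every finitely presented group is the fundamental group of a compact manifold carrying an analytic, strongly essential conformal structure of type $(p,q)$, whose Weyl tensor is nonzero on a dense open set.
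\end{theorem}

Two ingredients of the proofs come from earlier work. The first is the Riemann extension of Patterson and Walker \cite{PW}, a metric on a cotangent bundle for which the dilations of the fibers are homotheties. Its conformal geometry is studied in \cite{HSSTZ}, and the idea of applying it to Question \ref{q.lich} is in \cite{De}. The second, taken from \cite{Fr}, is to divide by one homothety and to let a commuting one act on the quotient. We perform this division fiber by fiber, which gives a bundle of Hopf manifolds over an arbitrary base. The main new point is that the circle factor of the Hopf manifolds can be twisted by any principal circle bundle. The twist can kill the fundamental group of the fiber, and its curvature shows up in the Weyl tensor. To tell the structures apart we use, as in \cite{Fr}, the Weyl tensor and the lightlike geodesics.

A different construction shows that the Lorentzian conjecture is false for metrics with Lipschitz first derivatives.

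\begin{theorem}\label{thm.lorentz}
For every $n\geq3$, there is a Lorentzian metric of class $C^{1,1}$ on $\Ss^1\times\Ss^{n-1}$ with an analytic conformal flow preserving no finite Borel measure which is positive on nonempty open sets. The metric is analytic outside a circle, and its Weyl tensor (its Cotton tensor if $n=3$) is nonzero on a dense open set.
\end{theorem}

These metrics are not $C^2$, so we do not settle Question \ref{q.lich} for smooth Lorentzian metrics. We also leave open the existence of simply connected counterexamples of type $(2,q)$.

\section{Construction of the analytic counterexamples}\label{sec.construction}

Manifolds are connected and without boundary, diffeomorphisms are smooth, and repeated indices are summed. We start with the following analytic data:

\begin{itemize}
\item[-] a compact Riemannian manifold $(B,h)$ of dimension $k\geq2$, with Levi-Civita connection $\nabla$, and a symmetric $2$-tensor $Q$ on $B$;
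\item[-] a principal $\RR/\ZZ$-bundle $\pi:P\to B$, whose action is written $y\mapsto y+t$, and a connection form $\theta$ on $P$, with curvature $\omega$ defined by $d\theta=\pi^*\omega$;
\item[-] a vector space $E$ of dimension $m=r+s\geq0$, with a scalar product $\la\,,\ra$ of type $(r,s)$.
\end{itemize}

We set $n=2k+m$ and
$$N=\{(y,\xi,z)\ |\ y\in P,\ \xi\in T^*_{\pi(y)}B,\ z\in E\}.$$
Let $G$ be the field of quadratic forms on $N$ whose value on the velocity of a curve $(y(t),\xi(t),z(t))$, lying above $x(t)=\pi(y(t))$, is
\begin{equation}\label{eq.G}
2\big(\nabla_{\dot x}\xi+2\theta(\dot y)\xi\big)(\dot x)+\big\la\dot z+\theta(\dot y)z,\dot z+\theta(\dot y)z\big\ra+\la z,z\ra\,Q(\dot x,\dot x).
\end{equation}
Here $\nabla_{\dot x}\xi$ is the covariant derivative of $\xi(t)$ along $x(t)$. The group $\RR$ acts on $N$ by
$$\rho^t(y,\xi,z)=(y+t,e^{-2t}\xi,e^{-t}z).$$
Let $\dot N$ be the open set where $(\xi,z)\neq(0,0)$, and let $|z|$ be an auxiliary Euclidean norm on $E$. Each orbit in $\dot N$ meets the hypersurface $|\xi|_h^2+|z|^2=1$ exactly once, and transversally. Therefore
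$$M=\dot N/\RR$$
is a compact analytic manifold of dimension $n$, which can be identified with \emph{the unit sphere bundle of $\pi^*T^*B\oplus E$ over $P$}. The natural projection $\varpi:M\to B$ is a fibration with connected fiber $\Ss^1\times\Ss^{k+m-1}$.

Replace a curve $c(t)$ in $N$ by $\rho^{\sigma(t)}c(t)$, for some function $\sigma$. Then $\theta(\dot y)$ increases by $\dot\sigma$, so that $\nabla_{\dot x}\xi+2\theta(\dot y)\xi$ is multiplied by $e^{-2\sigma}$ and $\dot z+\theta(\dot y)z$ by $e^{-\sigma}$. Hence (\ref{eq.G}) is multiplied by $e^{-2\sigma}$. It follows that the pullbacks of $G$ by any two local sections of $\dot N\to M$ agree up to a positive factor.

To see that these pullbacks are metrics, choose a section $y$ of $P$ over a coordinate domain $U\subset B$, and put $A=y^*\theta=A_idx^i$, so that $dA=\omega$. The map $(x,\xi,z)\mapsto(y(x),\xi,z)$ pulls $G$ back to the following tensor on $T^*U\times E$:
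$$g_A=2dx^i\big(d\xi_i-\Gamma_{ij}^l\xi_ldx^j+2\xi_iA\big)+\la dz+zA,dz+zA\ra+\la z,z\ra Q,$$
where the $\Gamma_{ij}^l$ are the Christoffel symbols of $\nabla$. The same map induces a covering of $\varpi^{-1}(U)$ by the complement of the \emph{zero section} $\{\xi=0,z=0\}$. Its deck group is generated by $\delta^1$, where
$$\delta^t(x,\xi,z)=(x,e^{-2t}\xi,e^{-t}z),\qquad(\delta^t)^*g_A=e^{-2t}g_A.$$
Let us replace $\xi_i$ by the coordinate $\eta_i=\xi_i+\frac12\la z,z\ra A_i$. Since
$$2dx^id\xi_i=2dx^id\eta_i-2\la z,dz\ra A-\la z,z\ra\,\partial_jA_i\,dx^idx^j,$$
we obtain
\begin{equation}\label{eq.normal}
g_A=2dx^id\eta_i+\la dz,dz\ra+H_{ij}dx^idx^j,\qquad H_{ij}=-2\hat\Gamma_{ij}^l\eta_l+\la z,z\ra S_{ij}.
\end{equation}
Here the $\hat\Gamma_{ij}^l$ are the Christoffel symbols of a torsion-free connection $\hat\nabla$ on $U$, and $S$ is a symmetric tensor on $U$. They are given by
\begin{equation}\label{eq.hat}
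\hat\nabla_XY=\nabla_XY-A(X)Y-A(Y)X,\qquad S=Q-\Sym\nabla A-A\otimes A.
\end{equation}
By (\ref{eq.normal}), $g_A$ is a metric of type $(k+r,k+s)$ on the whole of $T^*U\times E$, zero section included. Thus $G$ defines an analytic conformal structure $[g]$ of type $(k+r,k+s)$ on $M$. The restriction of $G$ to the unit sphere bundle is an analytic metric $g$ in this class.

We will use three choices of data. In each of them, $q\geq p$ and $E$ has type $(p-k,q-k)$, so that $[g]$ has type $(p,q)$. We use freely the Morrey--Grauert theorem \cite{Gr}, that a compact analytic manifold embeds analytically in a Euclidean space. It implies that smooth maps between such manifolds can be $C^1$-approximated by analytic ones.

\medskip
\noindent\emph{(a) The structures $[g_h]$, for $p\geq3$.} Take $B=\Ss^2$, an analytic metric $h$ of area $1$ with Gauss curvature $K$, and $Q=-Kh$. Let $P=\Ss^3$ be the Hopf bundle and $\theta_0$ its standard connection. We orient $\Ss^2$ so that the curvature $\omega_0$ of $\theta_0$ has integral $1$. If $\omega$ is the area form of $h$, the Poisson equation $d*d\psi=\omega-\omega_0$ on the round sphere has a solution $\psi$, which is analytic by elliptic regularity. We take $\theta=\theta_0+\pi^*(*d\psi)$, whose curvature is $\omega$. Every vector bundle over $\Ss^3$ is trivial, so $M$ is diffeomorphic to $\Ss^3\times\Ss^{n-3}$.

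\medskip
\noindent\emph{(b) The structures $[g_\phi]$, for $p\geq2$.} Take $B=\RR^2/\ZZ^2$, $h=du^2+dv^2$ and $Q=0$. Let $P=\Nil$ be the quotient of $\RR^3$ by the group generated by the three maps sending $(u,v,w)$ to
\begin{equation}\label{eq.nil}
(u+1,v,w),\qquad(u,v,w+1),\qquad(u,v+1,w-u),
\end{equation}
on which $\RR/\ZZ$ acts by translating $w$. Given $\phi$ as in Theorem \ref{thm.main}, let $\Phi:\RR\to\RR$ be its primitive satisfying $\int_0^1\Phi=0$. Since $\Phi(v+1)=\Phi(v)+1$, the form $\theta=dw+\Phi(v)du$ descends to a connection on $P$, with curvature $\omega=\phi(v)\,dv\wedge du$. Here $M$ is diffeomorphic to $\Nil\times\Ss^{n-3}$.

\medskip
\noindent\emph{(c) Prescribed fundamental group, for $p\geq5$.} A finitely presented group $\Lambda$ is the fundamental group of a compact smooth $4$-manifold $B_0$. Take $B=B_0\#\CP^2$, with an analytic structure and an analytic metric $h$, and take $Q=0$. Approximate the map $B\to\CP^2$ collapsing $B_0$ by a homotopic analytic map, and let $(P,\theta)$ be the pullback of the Hopf bundle $\Ss^5\to\CP^2$ with its standard connection. The Euler number of $P$ on a sphere $\CP^1\subset B$ is $\pm1$. This has two consequences. First, $\omega$ is not identically zero, so by analyticity it is nonzero on a dense open set. Second, the boundary map $\pi_2(B)\to\pi_1(\Ss^1)$ is onto, so that $\pi_1(P)\cong\pi_1(B)\cong\Lambda$. The fiber of $M\to P$ is a sphere of dimension $n-5\geq5$, hence $\pi_1(M)\cong\Lambda$.

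\subsection{The three families are strongly essential}\label{sec.essential}

We use the following criterion.

\begin{lemma}\label{lem.essential}
Let $F$ be a diffeomorphism of a manifold, preserving a nonempty open set $\Omega$. Assume that a continuous function $\chi:\Omega\to\RR$ satisfies $\chi\circ F=\chi+1$. Then every $F$-invariant finite Borel measure vanishes on $\Omega$.
\end{lemma}

\begin{proof}
The sets $\{j\leq\chi<j+1\}$, $j\in\ZZ$, partition $\Omega$ and all have the same measure.
\end{proof}

The orthogonal group of $E$ acts on $N$ through the variable $z$. It preserves $G$ and commutes with $\rho^t$, hence acts conformally on $M$. In cases (a) and (c) we have $r,s\geq1$, so we can write $z=(z_1,z_2,z')$ with $\la z,z\ra=2z_1z_2+\la z',z'\ra$. The maps
$$(z_1,z_2,z')\mapsto(e^tz_1,e^{-t}z_2,z')$$
define a conformal flow on $M$. The function $\chi=\frac12\log|z_1/z_2|$ is $\rho^t$-invariant, so it is defined on the open subset $\{z_1z_2\neq0\}$ of $M$. Lemma \ref{lem.essential} applies to the time-one map of the flow, and $[g]$ is strongly essential.

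In case (b), the space $E$ may be definite or zero, and we use instead the Dehn twist $\tau(u,v)=(u+v,v)$ of the base. Let $\Psi$ be a primitive of $\Phi$. Our normalization of $\Phi$ gives $\Psi(v+1)=\Psi(v)+v$. It follows that
$$\hat\tau(u,v,w)=(u+v,v,w-\Psi(v))$$
normalizes the group generated by (\ref{eq.nil}): it commutes with the first two generators, and conjugates the third to the third followed by the first. So $\hat\tau$ is an automorphism of $P$ above $\tau$, and
$$\hat\tau^*\theta=dw-\Phi\,dv+\Phi\,(du+dv)=\theta.$$
As $Q=0$, expression (\ref{eq.G}) involves $h$ only through $\nabla$, which $\tau$ preserves. Writing $\xi=\xi_1du+\xi_2dv$, we conclude that the natural lift
$$(y,\xi_1,\xi_2,z)\mapsto(\hat\tau(y),\xi_1,\xi_2-\xi_1,z)$$
preserves $G$. It commutes with $\rho^t$, hence induces a conformal diffeomorphism of $M$. Lemma \ref{lem.essential} applies to it, with $\chi=-\xi_2/\xi_1$ on $\{\xi_1\neq0\}$.

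\subsection{Computation of the Weyl tensor}\label{sec.curvature}

We return to general data. Our conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $\Ric(Y,Z)=\tr(X\mapsto R(X,Y)Z)$. The Weyl tensor $W$, viewed as a $2$-form with values in endomorphisms, depends only on the conformal class. So does the covariant tensor
$$T(X,Y,X',Y')=\tr\big(W(X,Y)\circ W(X',Y')\big).$$

\begin{proposition}\label{prop.weyl}
\begin{enumerate}
\item If $\omega$ is nonzero at $b\in B$, then the Weyl tensor of $[g]$ is nonzero at every point of $\varpi^{-1}(b)$.
\item If $k=2$ and $Q=-Kh$, where $K$ is the Gauss curvature of $h$, then $T=9\,\varpi^*\omega\otimes\varpi^*\omega$ on $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work with the metric $g_A$ on $T^*U\times E$, and denote by $D$, $R$ and $\Ric$ its Levi-Civita connection, curvature and Ricci tensor. We identify $U$ with the zero section. Although the zero section was removed in order to build $M$, it is enough to compute there. Indeed, as $t\to+\infty$, the homotheties $\delta^t$ converge, with their derivatives, to the projection onto $U$. Consequently:

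\smallskip
$(*)$ \emph{A $\delta^t$-invariant covariant tensor field on $T^*U\times E$ is the pullback of its restriction to $U$. This applies to $\Ric$ and to $T$.}
\smallskip

\emph{The connection.} The Euler--Lagrange equations of (\ref{eq.normal}), for the variables $\eta$, $z$ and $x$ respectively, give the geodesic equations
\begin{equation}\label{eq.geod}
\begin{gathered}
\ddot x^l+\hat\Gamma^l_{ij}\dot x^i\dot x^j=0,\qquad\ddot z-S(\dot x,\dot x)z=0,\\
\ddot\eta_l-2\hat\Gamma^i_{lj}\dot\eta_i\dot x^j+2\la z,\dot z\ra S_{lj}\dot x^j+C_{lij}\dot x^i\dot x^j=0.
\end{gathered}
\end{equation}
Here $C_{lij}=\frac12(\partial_iH_{lj}+\partial_jH_{li}-\partial_lH_{ij})-H_{li'}\hat\Gamma^{i'}_{ij}$, with $\partial_i=\partial/\partial x^i$, and these functions vanish on $U$. Put $\nu^i=\partial/\partial\eta_i$ and $\zeta_a=\partial/\partial z^a$, for linear coordinates $z^a$ on $E$. From (\ref{eq.geod}) we read
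\begin{gather*}
D_{\partial_i}\partial_j=\hat\Gamma_{ij}^l\partial_l-S_{ij}z^a\zeta_a+C_{lij}\nu^l,\\
D_{\partial_j}\zeta_a=\la z,\zeta_a\ra S_{lj}\nu^l,\qquad D_{\partial_j}\nu^i=-\hat\Gamma^i_{lj}\nu^l,
\end{gather*}
while the covariant derivatives involving only the $\zeta_a$ and the $\nu^i$ vanish. Thus the distribution $\mathcal V$ spanned by the $\nu^i$ is parallel. Moreover $U$ is totally geodesic, with induced connection $\hat\nabla$, and the $\zeta_a$ are parallel along $U$.

Along $U$, the tangent space splits as $TU\oplus E\oplus\mathcal V$. The subspaces $TU$ and $\mathcal V$ are totally isotropic, dual to each other, and orthogonal to $E$. From now on $X,Y,Z$ are tangent to $U$. If $\hat R$ is the curvature of $\hat\nabla$, the preceding remarks give
\begin{equation}\label{eq.R}
R(X,Y)Z=\hat R(X,Y)Z,\qquad R(X,Y)E=0,\qquad R(X,Y)\mathcal V\subset\mathcal V.
\end{equation}

\emph{The Ricci tensor.} We compute the trace defining $\Ric(Y,Z)$ along this splitting. The contribution of $TU$ is the Ricci tensor $\widehat\Ric(Y,Z)$ of $\hat\nabla$. The contribution of $\mathcal V$ is
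$$g_A(R(\nu^l,Y)Z,\partial_l)=g_A(R(\partial_l,Z)Y,\nu^l)=\widehat\Ric(Z,Y).$$
The formulas for $D$ give $R(\zeta_a,\partial_i)\partial_j\equiv-S_{ij}\zeta_a$ modulo $\mathcal V$, so $E$ contributes $-mS(Y,Z)$. By $(*)$, $\Ric$ is the pullback of $2\Sym\widehat\Ric-mS$. The covectors $dx^i$ span a totally isotropic subspace, hence the scalar curvature vanishes. The Schouten tensor is therefore
$$\Pi=\frac1{n-2}\big(2\Sym\widehat\Ric-mS\big).$$
Its kernel contains $E\oplus\mathcal V$, and the associated endomorphism $\Pi^\sharp$ takes values in $\mathcal V$.

\emph{The Weyl tensor.} For any tangent vector $V$ at a point of $U$,
\begin{multline*}
W(X,Y)V=R(X,Y)V-\Pi(Y,V)X+\Pi(X,V)Y\\
-g_A(Y,V)\Pi^\sharp X+g_A(X,V)\Pi^\sharp Y.
\end{multline*}
By (\ref{eq.R}), $W(X,Y)$ vanishes on $E$, preserves $\mathcal V$, and acts on $TU$ by
\begin{equation}\label{eq.w}
W_0(X,Y)Z=\hat R(X,Y)Z-\Pi(Y,Z)X+\Pi(X,Z)Y.
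\end{equation}
Being skew-symmetric, it acts on $\mathcal V\cong T^*U$ by minus the transpose of $W_0(X,Y)$. So, for vectors tangent to $U$,
\begin{equation}\label{eq.T}
T(X,Y,X',Y')=2\tr\big(W_0(X,Y)\circ W_0(X',Y')\big).
\end{equation}

Now fix $b\in U$. Changing the section of $P$ adds to $A$ the differential of an arbitrary function, whose first and second derivatives at $b$ can be prescribed. We may thus assume that $A$ and $\Sym\nabla A$ vanish at $b$. At this point we then have $(\nabla_XA)(Y)=\frac12\omega(X,Y)$. Denoting by $R^h$ and $\Ric^h$ the curvature tensors of $h$, we get from (\ref{eq.hat}) that, at $b$, $S=Q$ and
\begin{equation}\label{eq.Rhat}
\hat R(X,Y)Z=R^h(X,Y)Z-\omega(X,Y)Z-\tfrac12\omega(X,Z)Y+\tfrac12\omega(Y,Z)X.
\end{equation}
The endomorphism $R^h(X,Y)$ is traceless and $\Pi$ is symmetric. Hence (\ref{eq.w}) and (\ref{eq.Rhat}) give
$$\tr W_0(X,Y)=-(k+1)\,\omega(X,Y).$$
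If $\omega_b\neq0$, then $W$ is nonzero on a neighborhood of $(b,0,0)$. Every point above $b$ is sent into this neighborhood by some homothety $\delta^t$. This proves (1).

Under the hypotheses of (2), formula (\ref{eq.Rhat}) gives $\Sym\widehat\Ric=\Ric^h=Kh$ at $b$. Since $n-2=m+2$ and $S=-Kh$, we find $\Pi=Kh$. The two terms of (\ref{eq.w}) containing $\Pi$ then cancel $R^h(X,Y)Z$. On a surface one has $\omega(X,Y)Z+\omega(Y,Z)X+\omega(Z,X)Y=0$, so what remains is
$$W_0(X,Y)=-\tfrac32\,\omega(X,Y)\,\Id.$$
By (\ref{eq.T}), the restriction of $T$ to $U$ equals $9\,\omega\otimes\omega$ at $b$. By $(*)$, the formula in (2) holds at every point above $b$, and $b$ is arbitrary.
\end{proof}

In cases (a) and (b), $\omega$ is an area form, so the Weyl tensor vanishes nowhere. In case (c) it is nonzero on a dense open set. Together with Section \ref{sec.essential}, this proves Theorem \ref{thm.groups}.

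\subsection{The conformal structures determine $h$ and $\phi$}

Let $(M,[g])$ and $(\tilde M,[\tilde g])$ be two structures of type $(p,q)$, both from family (a) or both from family (b). Objects attached to the second one carry a tilde. Let $F:M\to\tilde M$ be a conformal diffeomorphism.

\subsubsection{The fibration is conformally invariant}

Proposition \ref{prop.weyl}(2) applies to both families, since $Q=0=K$ in case (b). As $\omega$ is nondegenerate, the vectors $V$ such that $T(V,\cdot,\cdot,\cdot)=0$ are exactly those tangent to the fibers of $\varpi$. These fibers are connected and $F^*\tilde T=T$. Hence $F$ maps fibers onto fibers, and induces a diffeomorphism $f$ of $B$ with $\tilde\varpi\circ F=f\circ\varpi$. The equality $F^*\tilde T=T$ now reads
\begin{equation}\label{eq.area}
f^*\tilde\omega=\pm\omega.
\end{equation}

\subsubsection{Lightlike geodesics and geodesics of the base}

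By the first equation in (\ref{eq.geod}), geodesics of $g_A$ project to geodesics of $\hat\nabla$. By (\ref{eq.hat}), the latter are geodesics of $h$ up to parametrization. Moreover, every nonzero vector tangent to $U$ has a lightlike lift at every point of the fiber: by (\ref{eq.normal}), it suffices to add a suitable vector of $\mathcal V$ to an arbitrary lift.

So the germs of unparametrized geodesics of $h$ are exactly the projections of the germs of lightlike geodesics of $(M,[g])$ which are not tangent to the fibers. Conformal maps preserve unparametrized lightlike geodesics. We conclude that $h$ and $f^*\tilde h$ have the same unparametrized geodesics.

\subsubsection{End of the proof of Theorem \ref{thm.main}}

Consider family (a), and let $\nabla'$ be the Levi-Civita connection of $h'=f^*\tilde h$. Two torsion-free connections with the same unparametrized geodesics satisfy
$$\nabla'_XY-\nabla_XY=\Upsilon(X)Y+\Upsilon(Y)X$$
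for some $1$-form $\Upsilon$. By (\ref{eq.area}), $\omega$ is the area form of both $h$ and $h'$. Thus $0=\nabla'_X\omega-\nabla_X\omega=-3\Upsilon(X)\omega$, so that $\nabla'=\nabla$, and $h'$ is $\nabla$-parallel. By the Gauss--Bonnet formula there is a point where $K\neq0$. At this point, $R^h(X,Y)$ is a nonzero infinitesimal rotation of $h$ for any basis $(X,Y)$, and it is also skew-symmetric for $h'$. Hence $h'=ch$ at this point for some $c>0$, and then everywhere because both metrics are parallel. Comparing areas gives $c=1$, so $f$ is an isometry from $h$ to $\tilde h$.

Consider finally family (b). A lift of $f$ to $\RR^2$ is a diffeomorphism mapping lines to lines, hence is affine, and its linear part lies in $\mathrm{GL}(2,\ZZ)$. Write its second component as $au+bv+c$. Since $\phi$ and $\tilde\phi$ are positive, (\ref{eq.area}) becomes
$$\tilde\phi(au+bv+c)=\phi(v)\qquad\text{for all }u,v.$$
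If $a\neq0$, both functions are constant, equal to $1$. If $a=0$, then $b=\pm1$. In both cases $\phi$ and $\tilde\phi$ differ by an isometry of $\RR/\ZZ$. \qed

\section{Lorentzian counterexamples of class $C^{1,1}$}

We now prove Theorem \ref{thm.lorentz}. We deform the Einstein universe by a term of Kerr--Schild type, invariant under the flow of lightlike translations studied in \cite{FM1}. For essential flows on noncompact Lorentzian manifolds which are not conformally flat, compare \cite{Al} and \cite{FM2}.

Let $n\geq3$. Write the points of $\RR^{n+2}$ as $(a,b,x)\in\RR^2\times\RR^2\times\RR^{n-2}$, and consider the cone
$$\mathcal C=\{(a,b,x)\neq0\ |\ 2a\cdot b+|x|^2=0\}.$$
The quotient $L=\mathcal C/\RR_{>0}$ is diffeomorphic to $\Ss^1\times\Ss^{n-1}$. The pullbacks of $G_0=2da\cdot db+|dx|^2$ by sections of $\mathcal C\to L$ define the usual conformally flat Lorentzian structure on $L$. Let $\Delta\subset L$ be the circle $\{a=0,\ x=0\}$. We set
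$$\alpha=a_1da_2-a_2da_1,\qquad G_1=G_0+\frac{\alpha^2}{|a|^2+|x|^2},$$
where the last term is defined to be zero above $\Delta$. When a curve in $\mathcal C$ is multiplied by a positive function $\lambda$, each of $G_0$, $\alpha$ and $|a|^2+|x|^2$ is multiplied by $\lambda^2$, hence so is $G_1$. The pullbacks of $G_1$ by analytic local sections therefore agree up to positive analytic factors. Let $g_1$ be the pullback by the section with values in the Euclidean unit sphere. It is analytic on $L\setminus\Delta$.

\subsection{The tensor $g_1$ is a Lorentzian metric with an essential flow}

Put $Ja=(-a_2,a_1)$. The linear flow
$$\varphi^t(a,b,x)=(a,b+tJa,x)$$
preserves $\mathcal C$, $G_0$, $\alpha$ and $|a|^2+|x|^2$. It thus induces an analytic flow on $L$, conformal for $g_1$. Its generator $V=(0,Ja,0)$ satisfies $G_0(V,\cdot)=\alpha$ and $\alpha(V)=0$. So, in any section, $\alpha$ is an isotropic covector for the Lorentzian metric induced by $G_0$. Adding a multiple of the square of an isotropic covector does not change the determinant of a metric. By continuity in the multiple, it does not change the signature either. Hence $g_1$ is Lorentzian at every point.

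The function $\chi=(b\cdot Ja)/|a|^2$ is well defined on the open subset $\{a\neq0\}$ of $L$, and $\chi\circ\varphi^1=\chi+1$. By Lemma \ref{lem.essential}, every invariant finite Borel measure vanishes on this open set.

\subsection{Regularity along $\Delta$}

Near $\Delta$ we use the section $|b|=1$. Identifying $\RR^2$ with $\CC$, we write $b=e^{i\beta}$ and $a=(c+iy)e^{i\beta}$. The equation of $\mathcal C$ becomes $c=-\frac12|x|^2$. So $(\beta,y,x)$ are analytic coordinates, in which $\Delta=\{y=0,\ x=0\}$. Setting $\varrho^2=y^2+|x|^2$, we have
\begin{gather*}
G_0=2d\beta\,dy+2c\,d\beta^2+|dx|^2,\qquad|a|^2+|x|^2=\varrho^2+\tfrac14|x|^4,\\
\alpha=(c^2+y^2)\,d\beta+c\,dy+y\,x\cdot dx.
\end{gather*}
The coefficients of $\alpha^2$ are polynomials in $(y,x)$ without terms of degree less than $4$. The derivatives of order $j$ of $(\varrho^2+\frac14|x|^4)^{-1}$ are $O(\varrho^{-2-j})$ as $\varrho\to0$. Hence, off $\Delta$, the derivatives of order $j\leq2$ of the coefficients of $G_1-G_0$ are $O(\varrho^{2-j})$.

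Extended by zero on $\Delta$, these coefficients are therefore $C^1$, with first derivatives vanishing on $\Delta$ and second derivatives bounded off $\Delta$. A coordinate segment either lies in $\Delta$ or meets it at most once, so the first derivatives are locally Lipschitz. Thus $g_1$ is of class $C^{1,1}$.

Let us note that the ratio of the coefficients of $d\beta^2$ and $2d\beta\,dy$ in $G_1$ is $-|x|^2+y^4/\varrho^2+O(\varrho^3)$. It has no Taylor expansion of order $2$ along $\Delta$, so no metric in the conformal class of $g_1$ is $C^2$.

\subsection{The metric $g_1$ is nowhere conformally flat}

On $\{a_1>0\}$ we use the section $a=(1,u)$, $b=(-uv-\frac12|x|^2,v)$. It pulls $G_1$ back to the pp-wave
$$2du\,dv+|dx|^2+H\,du^2,\qquad H=\frac1{1+u^2+|x|^2}.$$
We recall the classical curvature formulas for such a metric, subscripts denoting derivatives in $x$. The form $du$ is parallel. Up to the symmetries of the curvature tensor, its only nonzero components are $\la R(\partial_i,\partial_u)\partial_u,\partial_j\ra=-\frac12H_{ij}$, and $\Ric=-\frac12\big(\sum_iH_{ii}\big)du^2$.

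If $n\geq4$, the Weyl tensor vanishes exactly where the matrix $(H_{ij})$ is scalar. Here $H_{12}=8x_1x_2H^3$ is not identically zero. If $n=3$, the Cotton tensor is a nonzero constant multiple of $H_{111}\,(dx\wedge du)\otimes du$. It is not identically zero, since $H$ is not a polynomial in $x$.

In both cases the tensor in question is analytic on $L\setminus\Delta$, which is connected because $\Delta$ has codimension $n-1\geq2$. It is therefore nonzero on a dense open set. This proves Theorem \ref{thm.lorentz}. \qed

\end{document}
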